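\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\title{Remarks on asymptotic Fermat without the Eichler--Shimura conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

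\begin{document}
\begin{abstract}
We prove the asymptotic Fermat's Last Theorem over $\Q(\sqrt d)$ for every squarefree $d>5$ congruent to $5$ or $13$ modulo $24$, and under an explicit criterion when $d\equiv 21 \pmod{24}$. Freitas and Siksek treated these fields assuming that every rational Hilbert newform of weight two comes from an elliptic curve. We replace the missing curve by Kummer classes constructed from the Galois representations of the newform. The method also applies to a class of totally real fields of higher even degree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main theorem}

Let $F$ be a totally real field. Automorphy lifting theorems, such as the residually dihedral theorems of Thorne \cite{Thorne} and Kalyanswamy \cite{Kal}, lead from elliptic curves over $F$ to Hilbert newforms. Their Diophantine applications usually need the opposite passage too: after lowering the level, one wants the resulting newform to come from an elliptic curve. That this is possible for every newform of parallel weight two with rational eigenvalues is the \emph{Eichler--Shimura conjecture}. It is open when $[F:\Q]$ is even and the newform is a principal series at every finite place.

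We say that \emph{asymptotic Fermat holds over $F$} if, for all sufficiently large primes $p$, the equation $a^p+b^p+c^p=0$ has no solution with $a,b,c\in F^\times$. Using the modularity of elliptic curves over real quadratic fields \cite{FLHS}, Freitas and Siksek \cite{FS} proved this for five-sixths of such fields. For the fields $\Q(\sqrt d)$ with $d\equiv5\pmod 8$ and $d>5$, they proved it assuming the Eichler--Shimura conjecture \cite[Theorem 2]{FS}. We remove that assumption in the following cases.

\begin{theorem}\label{Main}
Let $d>5$ be squarefree with $d\equiv 5\pmod 8$, and let $F=\Q(\sqrt d)$. Suppose that at least one of the following holds:
\begin{itemize}
\item[(1)] $d$ is not divisible by $3$.
\item[(2)] $d$ is divisible by $5$, $17$ or $41$.
\item[(3)] Every $\gamma\in F^\times$ which generates the eighth power of a fractional ideal, and is an eighth power in $F\otimes\Q_2$, is totally positive.
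\end{itemize}
Then asymptotic Fermat holds over $F$.
\end{theorem}

The theorem covers every prime $d>5$ congruent to $5$ modulo $8$. It also covers every squarefree $d\equiv5\pmod 8$ with $5<d<300$ (Corollary \ref{Small}). The recent preprint \cite{AA} proves asymptotic Fermat for a set of real quadratic fields of density one. Theorem \ref{Main} neither implies that density statement nor follows from it: the point of (1) is that it allows no exceptions in two arithmetic progressions.

Here is the method. An infinite sequence of solutions produces a newform $f$ which ought to come from a twist of a Legendre curve $y^2=x(x-1)(x-\lambda)$. We cannot construct $\lambda$. However, the eighth roots of $\lambda/16$ and $1-\lambda$, and the cube root of the discriminant, lie in torsion fields of the Legendre curve. The corresponding Kummer classes can therefore be defined using only the Galois representations of $f$. We compute their local components by constructing elliptic curves over completions of $F$, and obtain a contradiction by taking norms to $\Q$.

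Several ingredients are not new. The relation between descent on modular curves and modularity was studied by Helm and Voloch \cite{HV}. The construction of local curves by Serre--Tate theory follows the approach of Volkov \cite{Volkov} over $\Q_p$. Proposition \ref{Cubic} is an analogue for Galois representations of Triantafillou's argument modulo $9$ for the unit equation \cite{Tri}. The arguments that apply once a global curve exists are those of \cite{FS} and \cite{FKS}.

These results fall short of what one would like. We do not prove the Eichler--Shimura conjecture, and we do not settle every $d\equiv21\pmod{24}$; see Remark \ref{Limit}.

\subsection{Fields of higher degree}

The cube root of the discriminant is already enough for the following.

\begin{theorem}\label{Higher}
Let $F$ be a totally real field. Suppose:
\begin{itemize}
\item[(1)] $[F:\Q]$ is prime to $3$, and $3$ splits completely in $F$.
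\item[(2)] $F$ has a single prime $\fP$ above $2$.
\item[(3)] No quadratic extension of $F$ is unramified at all finite places, split at $\fP$, and inert at every place above $3$.
\end{itemize}
Then asymptotic Fermat holds over $F$.
\end{theorem}

Condition (3) holds whenever the narrow class number of $F$ is odd. Freitas, Kraus and Siksek \cite{FKS} proved a theorem of this kind in odd degree, where the Eichler--Shimura conjecture is known. The cases of interest here are those in which the degree is even and the residue field of $\fP$ is larger than $\F_2$.

\section{Galois Theory}

\subsection{Rational newforms}\label{Forms}

For a finite place $v$ of $F$, we write $q_v$ for its norm and $I_v\subset W_v\subset G_v$ for the inertia, Weil and Galois groups of $F_v$. Arithmetic Frobenius elements have degree $1$. The cyclotomic character is denoted by $\epsilon$.

By a \emph{rational newform} we mean a cuspidal Hilbert newform $f$ over $F$ of parallel weight $2$ and trivial central character whose eigenvalues $a_v$ are rational. Let $\pi$ be its automorphic representation. We use the following facts.

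\begin{itemize}
\item[(i)] For each prime $\ell$ there is a two-dimensional representation $V_\ell$ of $G_F$ with determinant $\epsilon$ and Frobenius traces $a_v$ \cite{Carayol, Taylor}. It is defined over $\Q_\ell$, because its traces lie in $\Q_\ell$ and complex conjugation has the eigenvalues $1$ and $-1$.
\item[(ii)] At the places above $\ell$, the representation $V_\ell$ is potentially semistable with the Hodge--Tate weights of an elliptic curve. For every finite $v$ and every $\ell$, the Frobenius semisimplification of the Weil--Deligne representation of $V_\ell|_{G_v}$ is the parameter $r_v$ of $\pi_v$ \cite{Carayol, Taylor, Skinner}. This holds for every identification of $\overline{\Q}_\ell$ with $\C$, so $r_v$ has rational traces.
\item[(iii)] Each $\pi_v$ is tempered \cite{BlasiusR}.
\item[(iv)] If $\pi_v$ is a discrete series at some finite place, there is an elliptic curve $E_f/F$ with $V_\ell E_f\cong V_\ell$ for all $\ell$. This is due to Hida and Blasius; see \cite[Theorem 8]{FS}.
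\end{itemize}

Unless $\pi_v$ is a twist of the Steinberg representation, $I_v$ acts on $V_\ell$ for $v\nmid\ell$ through the finite group $r_v(I_v)$. We will often use that a finite subgroup of $\GL_2(\Z_\ell)$ injects into $\GL_2(\F_\ell)$ when $\ell$ is odd.

An elliptic curve with full rational $2$-torsion is a quadratic twist of a Legendre curve
$$y^2=x(x-1)(x-\lambda),\qquad \Delta=16\lambda^2(1-\lambda)^2,\qquad j=2^8\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.$$
An ordered basis of the $2$-torsion determines $\lambda$, by the requirement that it correspond to $(0,0),(1,0)$. Given a discrete valuation, one of the six possible parameters is integral with $1-\lambda$ a unit. We call such a parameter \emph{normalized}.

\subsection{Elliptic curves over completions}

\begin{proposition}\label{Local}
Let $f$ be a rational newform and $T\subset V_2$ a stable lattice. Let $v$ be a finite place at which $\pi_v$ is a principal series, with $r_v=\chi\oplus\chi'$ and $\chi\neq\chi'$. Then there is an elliptic curve $E_v/F_v$ with potentially good reduction such that, as $G_v$-modules, $V_\ell E_v\cong V_\ell$ for all $\ell$ and $T_2E_v\cong T$.
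\end{proposition}

\begin{proof}
Let $k$ be the residue field of $v$, and $p$ its characteristic. The centralizer of $r_v$ is a torus. Hence the Weil--Deligne representation of each $V_\ell|_{G_v}$ is already Frobenius semisimple, and equals $r_v$.

We have $\chi\chi'(w)=q_v^{\deg w}$, so temperedness gives $\chi'=\bar\chi$. The set $\{\chi,\bar\chi\}$ has two elements and is stable under $\mathrm{Aut}(\C)$. Thus the values of $\chi$ generate an imaginary quadratic field $M$. The elements of degree $1$ generate $W_v$, so we can choose one, $w_0$, for which $\varpi=\chi(w_0)$ is irrational. The character $\psi(w)=\chi(w)\varpi^{-\deg w}$ takes values in $\chi(I_v)\subset\cO_M^\times$. It cuts out a totally ramified cyclic extension $L/F_v$ with $w_0\in G_L$. Put $\Gamma=\Gal(L/F_v)$.

The representation $V_p|_{G_L}$ is crystalline. By Kisin's theorem \cite[Theorem 0.3]{Kisin}, which includes $p=2$, it is the rational Tate module of a $p$-divisible group $\cG/\cO_L$ of height $2$ and dimension $1$. After an isogeny we may assume that $T_p\cG$ is $G_v$-stable. Tate's full faithfulness theorem then gives a semilinear action of $\Gamma$ on $\cG$, and hence a $k$-linear action on $\cG_k$.

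The Frobenius endomorphism of $\cG_k$ has the same characteristic polynomial as $\varpi$. This polynomial is therefore integral at $p$, and the representations $V_\ell$ show that it is integral elsewhere. So $\varpi$ is a Weil $q_v$-number. If $\cG_k$ is ordinary, the trace of $\varpi$ is prime to $p$. Otherwise $\End(\cG_k)$ lies in the quaternion division algebra over $\Q_p$, and so $p$ does not split in $M$. In both cases all the local invariants in the Honda--Tate classification vanish. Thus $\varpi$ is the Frobenius endomorphism of an elliptic curve $A/k$, and we may take $\End(A)=\cO_M$ \cite{Waterhouse}. Let $\Gamma$ act on $A$ through $\psi$.

The rational Dieudonn\'e modules of $A$ and $\cG_k$ are now $(\varphi,\Gamma)$-modules. On the Weil representation attached to the first, $w$ acts through the endomorphism $\psi(w)\varpi^{\deg w}=\chi(w)$ of $A$. Both modules therefore have Weil representation $\chi\oplus\bar\chi$. They become isomorphic after a finite extension of coefficients \cite[Proposition 4.1]{BS}, and so they are isomorphic by the Noether--Deuring theorem. We obtain a $\Gamma$-equivariant isogeny $A[p^\infty]\to\cG_k$. Let $A'$ be the quotient of $A$ by its kernel.

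By the Serre--Tate theorem, the equivariant isomorphism $A'[p^\infty]\cong\cG_k$ determines a formal lift of $A'$ to $\cO_L$ with a semilinear action of $\Gamma$. The lift is algebraic, since its origin is an ample divisor. Its generic fibre descends to an elliptic curve $E_v/F_v$ with $V_pE_v\cong V_p$. For $\ell\ne p$, an element $w\in W_v$ acts on $V_\ell E_v=V_\ell A$ through the endomorphism $\chi(w)$, so $V_\ell E_v\cong V_\ell$. Finally, an isogeny of $2$-power degree over $F_v$ arranges that $T_2E_v\cong T$.
\end{proof}

\subsection{The classes of $\lambda$ and $1-\lambda$}

Let $H$ be the kernel of $\GL_2(\Z_2)\to\GL_2(\F_2)$, acting on $\mu_8$ through the determinant.

\begin{lemma}\label{Kummer}
There are classes $c_0,c_1\in H^1(H/\{\pm1\},\mu_8)$ with the following property. Let $E$ be an elliptic curve with full $2$-torsion over a field $K$ of characteristic zero. Choose a basis of $T_2E$, and let $\rho:G_K\to H$ and $\lambda\in K$ be the resulting representation and Legendre parameter. Then there is an odd integer $k$ such that, in $H^1(K,\mu_8)=K^\times/K^{\times8}$,
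$$\rho^*c_0=(\lambda/16)^k,\qquad \rho^*c_1=(1-\lambda)^k.$$
\end{lemma}

\begin{proof}
As modular functions, $\lambda/16=u_0^8$ and $1-\lambda=u_1^8$, where
$$u_0=\frac{\eta(\tau/2)\,\eta(2\tau)^2}{\eta(\tau)^3},\qquad u_1=\frac{\eta(\tau/2)^2\,\eta(2\tau)}{\eta(\tau)^3}.$$
The subgroup of $\Gamma(2)$ fixing these eta quotients is a congruence subgroup. It contains $-1$, and its cusp widths divide $16$. By Wohlfahrt's theorem \cite{Wohlfahrt} it contains $\Gamma(16)$. The functions $u_i$ have rational Fourier coefficients, so they lie in the field generated over $\Q(\lambda)$ by the $x$-coordinates of the $16$-torsion points of the Legendre curve. The Galois group of this field over $\Q(\lambda)$ is the image of $H$ in $\GL_2(\Z/16)/\{\pm1\}$ \cite[Chapter 6]{Shimura}. Define $c_i$ by the cocycle $g\mapsto g(u_i)/u_i$.

The cover in question is \'etale over $\mathbb P^1-\{0,1,\infty\}$, and a quadratic twist does not change $\rho$ modulo $\pm1$. Specialization therefore gives the formulas with $k=1$ for some basis of $T_2E$ lifting the given basis of $E[2]$. Any other such basis conjugates $\rho$ by some $h\in H$. This raises both classes to the power $\det h$, which is odd.
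\end{proof}

\begin{remark}
When we apply the lemma to the curves $E_v$, we have no control over how $k$ varies with $v$. For this reason we use it only above rational primes that do not split in $F$.
\end{remark}

\subsection{The class of the discriminant}

Let $K$ have characteristic zero, and let $\bar\rho:G_K\to\GL_2(\F_3)$ have determinant $\epsilon$. The composite $\GL_2(\F_3)\to\PGL_2(\F_3)\cong S_4\to S_3$ has a kernel of order $8$, and its sign is the determinant. The cubic algebra that $\bar\rho$ defines in this way is therefore $K[x]/(x^3-\delta)$ for some $\delta\in K^\times$. Two properties are immediate:
\begin{itemize}
\item[(a)] $\delta$ is a cube if and only if $\bar\rho(G_K)$ has order prime to $3$.
\item[(b)] If $K$ is a local field of residue characteristic different from $3$, then the valuation of $\delta$ is divisible by $3$ if and only if the image of inertia has order prime to $3$.
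\end{itemize}
When $\bar\rho$ is the $3$-torsion of an elliptic curve, one may take $\delta=\Delta$ \cite[\S5.3]{Serre}.

\begin{proposition}\label{Cubic}
Suppose that $[F:\Q]$ is prime to $3$, that $3$ is unramified in $F$, and that $F$ has a single prime $\fP$ above $2$. Then no rational newform satisfies all of the following:
\begin{itemize}
\item[(1)] For $v\nmid6$, the group $I_v$ acts on $V_3$ through $\{\pm1\}$.
\item[(2)] $I_\fP$ acts on $V_3$ through a finite group of order divisible by $3$.
\item[(3)] For $v|3$, the representation $\pi_v$ is unramified and $3|a_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose there is such a newform. Choose a stable lattice in $V_3$, and let $\delta\in F^\times$ be attached to its reduction.

Let $v|3$. By \cite[Theorem 0.3]{Kisin} the lattice is the Tate module of a $3$-divisible group over $\cO_{F_v}$. Since $3|a_v$, this is a one-dimensional formal group of height $2$. As $F_v/\Q_3$ is unramified, the image of $I_v$ acting on its $3$-torsion is a non-split Cartan subgroup \cite[\S1.9]{Serre}. The image of $G_v$ lies in the normalizer, which has order $16$. So $\delta$ is a cube in $F_v$. It follows that $\Nm_{F/\Q}\delta$ is a cube in $\Q_3$.

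On the other hand, by (b), $\fP$ is the only place at which the valuation of $\delta$ is prime to $3$. Its residue degree is also prime to $3$. Hence $\Nm_{F/\Q}\delta$ is $2$ or $4$ times a rational cube. The cubes in $\Z_3^\times$ are congruent to $\pm1$ modulo $9$, so this is a contradiction.
\end{proof}

\subsection{A computation at $2$}

\begin{lemma}\label{Two}
Let $K$ be the unramified quadratic extension of $\Q_2$. Let $E/K$ have full $2$-torsion and potentially good reduction. Suppose that inertia acts on $E[3]$ through an abelian group of order divisible by $3$. Then every Legendre parameter of $E$ is congruent modulo $4$ to a primitive sixth root of unity.
\end{lemma}

\begin{proof}
The conclusion is preserved by $\lambda\mapsto1-\lambda$ and $\lambda\mapsto1/\lambda$, so we may take $\lambda$ normalized, of valuation $m$. Since $j$ is integral, $m\le4$. By (b) above, $4+2m$ is prime to $3$. Thus $m\in\{0,2,3\}$.

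An element of order $3$ fixes a unique line in $E[3]$, and the image of inertia, being abelian, preserves this line. Hence the division polynomial
$$\Psi(x)=3x^4-4(1+\lambda)x^3+6\lambda x^2-\lambda^2$$
has a root $x$ in the maximal unramified extension of $K$. The Newton polygon shows that $x$ has valuation $m/2$. This excludes $m=3$.

Suppose $m=2$. Write $x=2z$ and $\lambda=4u$ with $z$ and $u$ units. Then
$$3z^4-2(1+\lambda)z^3+6uz^2-u^2=0.$$
So $u\equiv z^2\pmod2$, and the left side is congruent to $8z^4-2z^3$ modulo $4$. This is impossible.

Thus $m=0$, and $\Psi(x)=0$ gives $\lambda=x^2+2w$ with $w$ integral. Substituting,
$$0=\Psi(x)/4=2x^4+2wx^2-(1+\lambda)x^3-w^2.$$
The reduction of $\lambda$ lies in $\F_4-\F_2$, so $x^3\equiv1$ and $1+\lambda\equiv\lambda^2$ modulo $2$. Therefore $w\equiv\lambda\equiv x^2\pmod 2$, and $\lambda\equiv-x^2\pmod4$. Since $x$ reduces to a primitive cube root of unity, $x^2$ is congruent to one modulo $4$.
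\end{proof}

\section{The Main Theorem}

We first record what the modular method gives. In the next two statements $F$ is a totally real field of degree prime to $3$ with a single prime $\fP$ above $2$, and $e=v_\fP(2)$.

\begin{proposition}\label{Frey}
Suppose that asymptotic Fermat fails over $F$. Then there are a rational newform $f$ and a prime $\fm\nmid2\cdot3\cdot5\cdot17\cdot41$ such that:
\begin{itemize}
\item[(1)] $\pi_v$ is unramified for $v\ne\fP,\fm$. The parameter $r_\fm$ has trivial monodromy, and $r_\fm(I_\fm)\subset\{\pm1\}$.
\item[(2)] $a_v\equiv q_v+1\pmod4$ for $v\ne\fP,\fm$.
\item[(3)] There is a stable lattice $T\subset V_2$ such that $G_F$ acts trivially on $T/2T$.
\item[(4)] Either (A) $\pi_\fP$ is a twist of the Steinberg representation, or (B) it is not, and $r_\fP(I_\fP)$ has order divisible by $3$.
\end{itemize}
\end{proposition}

\begin{proof}
Represent the ideal classes of $F$ by primes not dividing $2\cdot3\cdot5\cdot17\cdot41$. A solution can be scaled so that $a,b,c$ are integral and generate one of these primes, $\fm$. Let $E$ be the Frey curve $y^2=x(x-a^p)(x+b^p)$, which is semistable outside $\fP\fm$. For $p$ large, $E[p]$ is irreducible and arises from a newform of parallel weight $2$ whose level is bounded and supported on $\fP\fm$. This follows from Corollary 2.1, Theorems 6 and 7, and Lemmas 3.2 and 3.3 of \cite{FS}, with Theorem 6 applied over the Galois closure of $F$. (Those arguments allow any choice of odd prime representatives.) So one pair $(f,\fm)$ occurs for infinitely many $p$. The central character of $f$ is trivial modulo infinitely many primes, and hence is trivial.

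Fix $v\ne\fP,\fm$. Modulo a prime above $p$, the eigenvalue $a_v$ is congruent either to $\pm(q_v+1)$ or to the trace of an elliptic curve with full $2$-torsion over the residue field. There are finitely many such integers, so $a_v$ equals one of them. This proves (2), and shows that $f$ is rational.

By the Chebotarev density theorem, $\det(1-g\,|\,V_2)\equiv0\pmod4$ for all $g\in G_F$. Katz's theorem \cite[Theorem 1]{Katz} then gives stable lattices $\Lambda'\subset\Lambda$ such that $\Lambda/\Lambda'$ has order $4$ and trivial action. If $\Lambda'=2\Lambda$, take $T=\Lambda$. Otherwise let $T$ be the lattice strictly between $\Lambda'$ and $\Lambda$. Then $\Lambda'/2T$ and $2\Lambda/2T$ are distinct stable lines in $T/2T$. This proves (3).

At $\fm$, the curve $E$ is a quadratic twist of a semistable curve whose minimal discriminant has valuation divisible by $p$. So $I_\fm$ acts on $E[p]$ through $\{\pm1\}$. If $\pi_\fm$ were a twist of the Steinberg representation, then $E_f$ would exist, and by the theory of the Tate curve the image of $I_\fm$ on $E_f[p]$ would have order divisible by $p$ for all large $p$. Thus $r_\fm$ has trivial monodromy. The finite group $r_\fm(I_\fm)$ is detected modulo $p$, and (1) follows.

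Finally, suppose that (A) fails. Then the image of $I_\fP$ on $E[p]$ is isomorphic to the fixed finite group $r_\fP(I_\fP)$. If $\fP|abc$ and $p$ is large, then $v_\fP(j)=8e-2p\,v_\fP(abc)$ is negative and prime to $p$, so this image would have order divisible by $p$. Hence $\fP\nmid abc$ for large $p$. Then $E$ has potentially good reduction at $\fP$, and $v_\fP(\Delta)=4e$ is prime to $3$. The image of $I_\fP$ on $E[3]$, and therefore on $E[p]$, has order divisible by $3$. This is (B).
\end{proof}

\begin{lemma}\label{Global}
Let $f$ be as in Proposition \ref{Frey}, and suppose that $E_f$ exists. Then there is $\lambda\in\cO_F$ with $\lambda\cO_F=\fP^m$ and $1-\lambda\in\cO_F^\times$. In case (A) we have $m>4e$, and in case (B) we have $m\not\equiv e\pmod3$.
\end{lemma}

\begin{proof}
After an isogeny we have $T_2E_f\cong T$, so $E_f$ has full $2$-torsion. Let $\lambda$ be a Legendre parameter normalized at $\fP$. The curve has potentially good reduction outside $\fP$, so $\lambda$ and $1-\lambda$ are units there. In case (A), $v_\fP(j)<0$, which means that $m>4e$. In case (B), $v_\fP(\Delta)=4e+2m$ is prime to $3$.
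\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Here $\fP=(2)$ and $e=1$. Suppose that asymptotic Fermat fails, and let $f$ and $T$ be as in Proposition \ref{Frey}. We show that none of the three conditions holds. We write $\Nm$ for the norm from $F$ to $\Q$, and for the local norms.

\medskip
\emph{Step 1: $E_f$ does not exist.} Otherwise Lemma \ref{Global} gives $\lambda$ with $\Nm\lambda=\pm4^m$, $\Nm(1-\lambda)=\pm1$ and $m\neq1$. In particular $\lambda\notin\Q$. So
$$D=\bigl(1+\Nm\lambda-\Nm(1-\lambda)\bigr)^2-4\Nm\lambda,$$
the discriminant of its minimal polynomial, is $d$ times a non-zero square. If $m=0$, then $D\in\{-3,5\}$. If $m\ge2$, then $1-\lambda\equiv1\pmod4$, so $\Nm(1-\lambda)=1$ and $D=4^{m+1}(4^{m-1}\mp1)$. This gives $d\in\{3,5\}$ if $m=2$, and $d\equiv\pm1\pmod8$ if $m\ge3$. All of these are excluded.

Consequently every $\pi_v$ is a principal series, and we are in case (B).

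\medskip
\emph{Step 2: the norms of the Kummer classes.} Fix a basis of $T$. Let $\alpha,\beta\in F^\times$ represent the pullbacks of $c_0,c_1$ along the resulting map $G_F\to H$. At an odd place, inertia acts on $T$ through $\{\pm1\}$. Both classes are thus unramified there, and the valuations of $\alpha$ and $\beta$ are divisible by $8$. So $\Nm\alpha$ and $\Nm\beta$ lie in $\pm2^{\Z}\,\Q^{\times8}$.

Suppose that Proposition \ref{Local} applies at $v$. Transport the basis of $T$ to $T_2E_v$, and let $\lambda_v\in F_v$ be the resulting Legendre parameter. By Lemma \ref{Kummer} there is an odd $k_v$ with
\begin{equation}\label{Compare}
\alpha\equiv(\lambda_v/16)^{k_v},\qquad\beta\equiv(1-\lambda_v)^{k_v}\pmod{F_v^{\times8}}.
\end{equation}
If $v$ is odd, then $\lambda_v$ and $1-\lambda_v$ are units, because $j(E_v)$ is integral.

The group $r_\fP(I_\fP)$ is abelian and contains an element of order $3$ and determinant $1$. Such an element is not scalar, so Proposition \ref{Local} applies at $\fP$. By Lemma \ref{Two}, $\lambda_\fP$ and $1-\lambda_\fP$ are units whose norms are congruent to $1$ modulo $4$. Take norms in \eqref{Compare} at $\fP$, noting that $\Nm(16)=2^8$. This determines the signs of $\Nm\alpha$ and $\Nm\beta$, and their $2$-adic valuations modulo $8$: both numbers lie in $\Q^{\times8}$. Using \eqref{Compare} again, we obtain the following.

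\begin{itemize}
\item[($*$)] If $v$ is the only place above a prime $\ell$, and Proposition \ref{Local} applies at $v$, then $\Nm\lambda_v$ and $\Nm(1-\lambda_v)$ are eighth powers in $\Z_\ell^\times$.
\end{itemize}

\medskip
\emph{Step 3: $d$ is divisible by $3$.} Suppose that $3$ splits. For $v|3$ we have $4|a_v$ and $|a_v|\le2\sqrt3$, so $a_v=0$. This contradicts Proposition \ref{Cubic}.

Suppose that $3$ is inert, and let $v=(3)$. Then $a_v\equiv2\pmod4$ and $|a_v|\le6$. Proposition \ref{Cubic} excludes $a_v=\pm6$, so $a_v=\pm2$. The Frobenius eigenvalues are then distinct, so $E_v$ exists. It has good reduction with trace $\pm2$, which is ordinary. By ($*$), the reductions of $\lambda_v$ and $1-\lambda_v$ in $\F_9$ both have norm $1$. The reduction of $\lambda_v$ is therefore a root of $X^2-X+1=(X+1)^2$. But $y^2=x^3-x$ is supersingular in characteristic $3$, a contradiction. So (1) fails.

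\medskip
\emph{Step 4: $d$ is prime to $5$, $17$ and $41$.} Suppose that one of these primes $\ell$ divides $d$, and let $v$ be the place above it. The residue field is $\F_\ell$ and $a_v^2\ne4\ell$, so $E_v$ exists. Let $t\in\F_\ell$ be the reduction of $\lambda_v$. By ($*$), $t^2$ and $(1-t)^2$ are non-zero eighth powers. The elements whose squares are non-zero eighth powers are
$$\{\pm1\}\subset\F_5,\qquad\{\pm1,\pm4\}\subset\F_{17},\qquad\{\pm1,\pm4,\pm10,\pm16,\pm18\}\subset\F_{41}.$$
In none of these sets is $1$ a sum of two elements. So (2) fails.

\medskip
\emph{Step 5: the real places.} Since $\Z_2^{\times8}=1+32\Z_2$, statement ($*$) at $\fP$ gives $\lambda_\fP^2-\lambda_\fP+1\equiv0\pmod{32}$. By Hensel's lemma, $-\lambda_\fP$ and $-(1-\lambda_\fP)$ are congruent modulo $32$ to cube roots of unity. They are therefore eighth powers in $F_\fP$. By \eqref{Compare}, the same is true of $-16\alpha$ and $-\beta$. In particular, each of these two elements generates the eighth power of a fractional ideal.

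Let $c$ be complex conjugation at a real place. It acts trivially on $T/2T$ and has determinant $-1$, so $T$ is the direct sum of its two eigenspaces, each of rank one. The same holds for the $2$-adic Tate module of any real elliptic curve with real $2$-torsion. Lemma \ref{Kummer} thus gives a real number $\lambda_\infty$ such that, at this place, $\alpha$ and $\beta$ have the signs of $\lambda_\infty$ and $1-\lambda_\infty$. These cannot both be negative. Hence one of $-16\alpha$ and $-\beta$ is not totally positive, and (3) fails.
\end{proof}

\section{Applications}

We first make condition (3) explicit in the simplest case not covered by (1) and (2).

\begin{corollary}\label{Unit}
Let $q\equiv7\pmod8$ be prime, and let $u$ be a totally positive unit of $F=\Q(\sqrt{3q})$ which is not a square. If $\Tr u\not\equiv1\pmod{16}$ and $u\not\equiv-1\pmod{16}$, then asymptotic Fermat holds over $F$.
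\end{corollary}

\begin{proof}
All units of $F$ have norm $1$, and the class number is odd by genus theory. Suppose that $\gamma$ violates condition (3) of Theorem \ref{Main}. Then $\gamma\equiv-u^k$ modulo $F^{\times8}$ for some $k$. As $-1$ is not a square in $F\otimes\Q_2$, the integer $k$ is odd, and so $-u$ is an eighth power there. Hence $-u$ is congruent modulo $16$ to a cube root of unity, contrary to the hypotheses.
\end{proof}

\begin{corollary}\label{Small}
Asymptotic Fermat holds over $\Q(\sqrt d)$ for every squarefree $d\equiv5\pmod8$ with $5<d<300$.
\end{corollary}

\begin{proof}
Conditions (1) and (2) of Theorem \ref{Main} leave $d=21,69,93,141,213,237$. Apply Corollary \ref{Unit} to the units
$$\frac{5+\sqrt{21}}2,\quad\frac{25+3\sqrt{69}}2,\quad\frac{29+3\sqrt{93}}2,\quad95+8\sqrt{141},\quad\frac{73+5\sqrt{213}}2,\quad\frac{77+5\sqrt{237}}2.$$
None of them is a square, because $\Tr u+2$ is not a square in any of these cases.
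\end{proof}

We now turn to fields of arbitrary degree.

\begin{proof}[Proof of Theorem \ref{Higher}]
Suppose that asymptotic Fermat fails, and let $f$ be as in Proposition \ref{Frey}. For $v|3$ we have $4|a_v$ and $|a_v|\le2\sqrt3$, so $a_v=0$. Proposition \ref{Cubic} excludes case (B). We are therefore in case (A), and $E_f$ exists.

Take $\lambda$ from Lemma \ref{Global}. The unit $\mu=1-\lambda$ is congruent to $1$ modulo $16\fP$, so it is a square in $F_\fP$. At a place above $3$ the residue field is $\F_3$, and $\lambda$ and $\mu$ are units with sum $1$, so $\mu\equiv-1$. Thus $F(\sqrt\mu)$ is a quadratic extension which is unramified at all finite places, split at $\fP$, and inert at every place above $3$. This contradicts hypothesis (3).
\end{proof}

\begin{remark}\label{Limit}
Theorem \ref{Main} says nothing about $d=501=3\cdot167$. The unit $(28225+1261\sqrt{501})/2$ has norm $1$ and trace congruent to $1$ modulo $32$, so its negative violates condition (3). Over $\Q(\sqrt{-3})$, the three cube roots of unity solve the Fermat equation for every $p\ge5$, and the corresponding $\lambda$ is a primitive sixth root of unity. The hypothetical newforms that we cannot exclude imitate this solution at $2$ to the full precision that Lemma \ref{Kummer} can detect.
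\end{remark}

\end{document}
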